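\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thintro}{Theorem}
\renewcommand{\thethintro}{\Alph{thintro}}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\Zp}{{\mathbb Z_{(p)}}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\fu}{\mathfrak u^-}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\eps}{\varepsilon}

\begin{document}

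\title{Loop rotation and Kostant's theorem over ${\bf Z}_{(p)}$\\
for representations with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $G$ be a split, simply connected, semisimple group over $\ZZ$, with maximal
torus $T$, character group $X$, Weyl group $W$ and root system $R$. Fix a set
$R^+$ of positive roots. We write $N$ for their number, $\rho$ for their half-sum,
$\rho^\vee$ for the half-sum of the positive coroots, and $X^+$ for the set of
dominant weights. Let $U^-$ be the maximal unipotent subgroup attached to the
negative roots and let $\fu$ be its Lie algebra over $\ZZ$. For $\lambda\in X^+$
and a commutative ring $A$, let $V_A(\lambda)$ be the Weyl module over $A$.
Set $w\cdot\lambda=w(\lambda+\rho)-\rho$.

By Kostant's theorem \cite{Ko}, $H_i(\fu,V_\QQ(\lambda))$ is the sum of the
characters $w\cdot\lambda$ with $\ell(w)=i$. Let $p$ be a prime. Polo and Tilouine
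\cite{PT} proved that this remains true over $\Zp$ when $\lambda$ is $p$-small,
that is, when $\langle\lambda+\rho,\alpha^\vee\rangle\le p$ for all $\alpha\in R$
(see also \cite{FP}). For other weights torsion appears. Already for $\lambda=0$,
the available information consists mainly of existence results \cite{UGA} and
computations in small rank or degree \cite{LV}.

Our purpose is to describe the integral complex and its homology with no
condition on $\lambda$. The description is topological: the torsion comes from the
finite stabilizers of a $\Gm$-action.

\smallskip
Choose a prime $q$ which is a primitive root modulo $p$. Let $\OO=\ZZ_p[\zeta_q]$,
with residue field $k$. This ring is unramified over $\ZZ_p$, so a finitely
generated $\Zp$-module is determined by its extension to $\OO$. Let $\check G$ be
the Langlands dual group over $\FF=\overline\FF_q$, let $\check U^\pm$ be its
standard maximal unipotent subgroups, and let
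$\Gr=\check G(\FF((t)))/\check G(\FF[[t]])$. For $\lambda\in X^+$ and $\mu\in X$
consider the variety
\[
Z_{\lambda,\mu}:=\check U^-(\FF[[t]])\,t^{w_0(\lambda+\rho)}\ \cap\
\check U^+(\FF((t)))\,t^{\mu+\rho}\ \subset\ \Gr .
\]
It carries a Whittaker local system $\cL$, of rank one over $\OO$
(see \ref{whit}). The group $\Gm$ acts on $(Z_{\lambda,\mu},\cL)$ by rescaling $t$.
Like any circle action, this gives an operator $\eps$ of degree $-1$ and square zero
on \'etale cohomology (see \ref{circle}). In Section 2 we prove the following.

\begin{thintro}\label{A}
Let $p$ be any prime, $\lambda\in X^+$, $\mu\in X$ and
$d=\langle\lambda+\mu+2\rho,\rho^\vee\rangle$. There are isomorphisms of
$\OO$-modules
\[
\bigl(\Lambda^i(\fu)\otimes V_\OO(\lambda)\bigr)_\mu\ \cong\
H_c^{2d-N+i}(Z_{\lambda,\mu},\cL)\qquad(i\in\ZZ)
\]
which carry the Chevalley--Eilenberg boundary map to $\eps$.
\end{thintro}

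The statement proved in \ref{main} covers every finitely generated
$G_\OO$-module, including the simple modules in characteristic $p$. As an example,
take $G=SL_2$ and $\mu=\lambda-2m$ with $1\le m\le\lambda$. Then $Z_{\lambda,\mu}$
is the space of polynomials $c_mt^m+\dots+c_\lambda t^\lambda$ with $c_m\ne0$, the
operator $\eps$ is multiplication by $\pm m$, and one finds the summand
$\ZZ/m$ of $H_0(\fu,V_\ZZ(\lambda))$.

In Section 3 we pass to homology. Let $Y_{\lambda,\mu}\subset Z_{\lambda,\mu}$ be the
fixed locus of the group $\bmu_p$ of $p$-th roots of unity. It is cut out by
semi-infinite orbits in a Schubert cell of an affine flag variety, and it depends
only on the facets containing $\lambda+\rho$ and $\mu+\rho$, provided these weights
are conjugate under the affine Weyl group; otherwise it is empty. If the geometric
Frobenius $\Fr$ acts on a finitely generated $\OO$-module $H$, let $H[c]$ be the
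largest direct summand on which $\Fr-c$ is topologically nilpotent.

\begin{thintro}[Kostant's theorem for arbitrary weights]\label{B}
Suppose that $2p>N+2$. Let $\lambda\in X^+$, $\mu\in X$ and $0\le i\le N$. Then, for
all large integers $b$,
\[
H_i(\fu,V_\OO(\lambda))_\mu\ \cong\ H^{N-i+2b}_{\Gm,c}(Y_{\lambda,\mu},\cL)[q^b].
\]
Modulo $p$, ordinary cohomology suffices:
\[
\dim H_i(\fu,V_{\FF_p}(\lambda))_\mu=
\sum_{b\in\ZZ}\dim_k H_c^{N-i+2b}(Y_{\lambda,\mu},\cL\otimes k)[q^b].
\]
\end{thintro}

The bound on $p$ does not involve $\lambda$, which may be arbitrarily large and may
lie on walls. For $E_8$ it reads $p>61$.

In Section 4 we draw combinatorial consequences. We attach to $(\lambda,p)$ a finite
set of positively folded galleries of $p$-alcoves. Each gallery has a weight, and
those of weight $\mu$ define an explicit polynomial $P_{\lambda,\mu}\in\ZZ[z]$
(see \ref{gal}). Recall that $\lambda$ is $p$-regular if $p$ divides none of the
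$\langle\lambda+\rho,\alpha^\vee\rangle$.

\begin{thintro}\label{C}
Let $\lambda\in X^+$ and $\mu\in X$.

{\rm a)} For every prime $p$, the dimension of $H_*(\fu,V_{\FF_p}(\lambda))_\mu$ is
at least the sum of the absolute values of the coefficients of $P_{\lambda,\mu}$.

{\rm b)} If $2p>N+2$ and no gallery has weight $\mu$, then
$H_*(\fu,V_\Zp(\lambda))_\mu=0$.

{\rm c)} If $2p>N+2$, $\lambda$ is $p$-regular and $\mu\notin W\cdot\lambda$, then
$H_*(\fu,V_\ZZ(\lambda))_\mu$ has $p$-torsion if and only if some gallery has
weight $\mu$.
\end{thintro}

We also compute the integral homology completely in the alcove just above the
$p$-small one (see \ref{second}). Finally, in Section 5 we extend the theorem of
\cite{PT} on the discrete group $U^-(\ZZ)$ to generic weights of every alcove.

\begin{thintro}\label{D}
Suppose that $2p>N+2$ and that distinct weights of galleries of $\lambda$ are never
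congruent modulo $(p-1)\ZZ R$. Then each $H_i(U^-(\ZZ),V_\Zp(\lambda))$ has a finite
filtration whose associated graded is $H_i(\fu,V_\Zp(\lambda))$. In a fixed dominant
alcove, the hypothesis fails only for a proportion $O(1/p)$ of the weights.
\end{thintro}

The proof of Theorem \ref{A} has three steps. First we let a Satake sheaf move
around the origin of the affine line, as in \cite{Ga}. Its monodromy obeys the
Leibniz rule, so it is given by the Lie algebra of $G_\OO$. This produces a map from
the Chevalley--Eilenberg complex to the cohomology. Next, the absence of certain fixed
points for the Steinberg weight shows that this map is injective modulo $p$. Lastly,
a stratification due to Kamnitzer \cite{Ka} shows that there is no room for other classes.

\medskip
Let us say what is due to others. Our main inputs are the geometric Satake
equivalence \cite{MV} and the integral geometric Casselman--Shalika theorem of
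\cite{BGMRR}, which extends \cite{FGV} and \cite{NP}. The closest predecessor of
Theorem \ref{A} is Raskin's theorem \cite{Ra}. With coefficients of characteristic
zero, it identifies the Whittaker cohomology of zastava spaces with the Chevalley
complex as a factorization algebra. That loop rotation turns symmetric algebras into
enveloping algebras is known, again in characteristic zero, from \cite{BF} and
\cite{GR}. The idea of restricting Whittaker sheaves to the $\bmu_p$-fixed points
comes from Riche and Williamson \cite{RW}, who use it for linkage and tilting
characters. The galleries are those of \cite{GL} and \cite{PRS}.

Beyond the lowest alcove, the strongest earlier result known to us is due to Riche and
Situ \cite{RS}. For simple modules of regular weight over a field, and assuming
Lusztig's character formula, they compute the corresponding Ext groups by periodic
Kazhdan--Lusztig polynomials. They also announce a description, by Achar, Dhillon and
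Riche, of the principal block of modular category $\OO$ by semi-infinite sheaves.
Weyl modules, integral coefficients and singular weights are not treated there.

Our results have three limitations. We consider only Borel subgroups, whereas
\cite{PT} allows all parabolics. We do not know whether the bound $2p>N+2$ is
needed in Theorem \ref{B}. And the general answer is the cohomology of an explicit
variety, not a closed formula.

\section{Notation and preliminaries}

\subsection{Lie algebra complexes.}\label{lie}
Set $\hgt\nu=\langle\nu,\rho^\vee\rangle$ and $R^-=-R^+$. Let $(e_\beta)_{\beta\in R^-}$
be a Chevalley basis of $\fu$, with $[e_\beta,e_\gamma]=\sum c_{\beta\gamma}^\delta e_\delta$,
and let $(\xi_\beta)$ be the dual basis. Fix a total order $\prec$ on $R^-$. Let
$C^\bullet$ be the exterior algebra over $\OO$ on the $\xi_\beta$, with the derivation
$d_0\xi_\delta=-\sum_{\beta\prec\gamma}c_{\beta\gamma}^\delta\,\xi_\beta\xi_\gamma$.
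The cochain complex of a $G_\OO$-module $V$ is $C^\bullet\otimes V$, with differential
\[
d_0\otimes1+\sum_{\beta\in R^-}\xi_\beta\otimes e_\beta .
\]
Since $\fu$ is nilpotent, contraction with a generator of $\Lambda^N(\fu)$ gives, with
suitable signs, an isomorphism of complexes
\begin{equation}\label{pd}
(C^{N-\bullet}\otimes V)_{\mu+2\rho}\cong(\Lambda^\bullet(\fu)\otimes V)_\mu .
\end{equation}

\subsection{The circle operator.}\label{circle}
Varieties are reduced and over $\FF$, and sheaves are \'etale. A complex is called
\emph{constant} if it is pulled back from a point. Pull-back from a point to $\Aff^n$
is fully faithful. Hence an extension of constant complexes on $\Aff^n$ is constant.

Fix a generator of $\OO(1)$, and let $\eta\in H^1(\Gm,\OO)$ be the Kummer class of the
coordinate. Let $a:\Gm\times Z\to Z$ be an action and $\cK$ an equivariant complex.
Define the \emph{circle operator} $\eps$ on $H^*(Z,\cK)$ by
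\[
a^*x=1\otimes x+\eta\otimes\eps x .
\]
It has degree $-1$, is natural, and is a derivation for cup products. Associativity
of the action gives $\eps^2=0$. For $\Gm$ acting on itself, $\eps\eta=1$. Applying the
definition to $R\Gamma_c(Z,\cK)$, an equivariant complex on a point, gives $\eps$ on
$H_c^*(Z,\cK)$.

Let $\cL_\psi$ be the Artin--Schreier sheaf of a non-trivial character
$\psi:\FF_q\to\OO^\times$. Let $f$ be an invariant function on $Z$, and let $\cL$ be
$f^*\cL_\psi$ or its reduction modulo $p$. We set
\[
H^m_{\Gm,c}(Z,\cL):=H^m_c\bigl(Z\times^{\Gm}(\Aff^{n+1}\setminus0),\cL\bigr)\qquad(n\gg m).
\]
Let $\hbar$ be the hyperplane class of $\PP^n$. The projection to $\PP^n$ gives a spectral
sequence, with zero odd columns,
\begin{equation}\label{ss}
E_2^{2a,l}=\hbar^aH^l_c(Z,\cL)\ \Longrightarrow\ H^{2a+l}_{\Gm,c}(Z,\cL),
\qquad d_2=\pm\hbar\,\eps .
\end{equation}
To check the formula for $d_2$, it suffices by $\hbar$-linearity to work over $\PP^1$.
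There the direct image is glued from two constant complexes by the action, and
the formula is the Mayer--Vietoris sequence. If everything is defined over $\FF_q$,
then $\Fr$ acts on \eqref{ss}, with $\Fr\,\hbar=q\hbar$.

\subsection{Localization.}\label{loc}
We shall use the following form of Smith theory.

\begin{lem}
Keep the notation of \ref{circle}. Suppose that $Z$ is a stable locally closed
subvariety of a linear representation of $\Gm$, and let $Y=Z^{\bmu_p}$.

{\rm a)} The restriction $H^m_{\Gm,c}(Z,\cL)\to H^m_{\Gm,c}(Y,\cL)$ is bijective for $m\gg0$.

{\rm b)} With coefficients in $k$, the spectral sequence \eqref{ss} for $Y$ degenerates
at $E_2$.
\end{lem}

\begin{proof}
Choose coordinates which are eigenvectors, and stratify $Z\setminus Y$ according to
which of them vanish. A stratum lies in a torus, on which $\Gm$ acts by translations
with kernel $\bmu_e$, where $p\nmid e$. So the stratum is a product
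$(\Gm/\bmu_e)\times Z'$, and $\cL$ comes from $Z'$. As $e$ is invertible in $\OO$, the
Gysin sequence shows that $H^m_{\Gm,c}(\Gm/\bmu_e)=0$ for $m\ge2$. Now a) follows from
the K\"unneth formula.

For b), pull back to $L=(\Aff^{n+1}\setminus0)/\bmu_p$. The fibration with fibre
$(Y,\cL)$ becomes trivial, so its spectral sequence degenerates. By the Gysin sequence
$H^*(\PP^n,k)\to H^*(L,k)$ is injective, hence so is the map of $E_2$-terms.
\end{proof}

\subsection{The Satake equivalence.}\label{satake}
The cocharacter group of the maximal torus of $\check G$ is $X$, and its roots are the
$\alpha^\vee$. Let $u_\alpha$ be a parametrization, over $\FF_q$, of the root subgroup
of $\alpha^\vee$. For $c\in\FF^\times$, the element $u_\alpha(ct^m)$ fixes $t^\nu\in\Gr$
if and only if $m\ge\langle\nu,\alpha^\vee\rangle$. Set
\[
\Gr^\lambda=\check G(\FF[[t]])\,t^\lambda,\qquad S_\nu=\check U^+(\FF((t)))\,t^\nu,
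\qquad S^-_\nu=\check U^-(\FF((t)))\,t^\nu .
\]
The group $\Gm$ acts by multiplication on the line $\Aff^1$ with coordinate $t$, hence on
$\Gr$, and it preserves these subsets. For an equivariant constructible complex $\cF$ on
$\Gr$, set
\[
M^j_\nu(\cF):=H_c^{2\hgt\nu-j}(S_\nu,\cF),\qquad M(\cF):=\bigoplus_{j,\nu}M^j_\nu(\cF).
\]
The operator $\eps$ preserves $\nu$ and raises $j$ by one. We recall the following from
\cite[\S\S\,2, 3, 6, 13, 14]{MV}.

\begin{enumerate}
\item[(S1)] The closure of $S_\nu$ is the union of the $S_{\nu'}$ with $\nu'\le\nu$. The
orbits $S_\nu$ and $S_\nu^-$ meet $\Gr^\lambda$ only if $\nu$ is a weight of
$V_\QQ(\lambda)$. In that case $S_\nu\cap\Gr^\lambda$ has pure dimension
$\hgt(\lambda+\nu)$. If $\nu\in W\lambda$, it equals $\check U^+(\FF[[t]])\,t^\nu$.

\item[(S2)] There is an equivalence $V\mapsto\cS V$ from finitely generated
$G_\OO$-modules to spherical perverse sheaves on $\Gr$. These are canonically
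$\Gm$-equivariant. One has $M^0_\nu(\cS V)=V_\nu$, and $M^j(\cS V)=0$ for $j\ne0$.

\item[(S3)] If $V,V'$ are $\OO$-free, then $\cS V*\cS V'=\cS(V\otimes V')$. The
resulting identification $M(\cS V*\cS V')=V\otimes V'$ is given by fusion, as recalled
in \ref{family}.

\item[(S4)] The sheaf $\cS V_\OO(\lambda)$ is ${}^pH^0$ of the extension by zero of
$\OO_{\Gr^\lambda}[2\hgt\lambda]$, and the natural map from the top compactly supported
cohomology of $S_\nu\cap\Gr^\lambda$ to $V_\OO(\lambda)_\nu$ is bijective.
\end{enumerate}

\subsection{Whittaker sheaves.}\label{whit}
For $\lambda\in X^+$ we always write $\kappa=w_0(\lambda+\rho)$. The orbit
$\Omega_\lambda=\check U^-(\FF[[t]])\,t^\kappa$ is open in $\Gr^{\lambda+\rho}$. Its points
are written uniquely as
\begin{equation}\label{coord}
\prod_{\alpha\in R^-}u_\alpha(c_\alpha(t))\ t^\kappa,\qquad
c_\alpha\in\FF[t],\quad\deg c_\alpha<\langle\kappa,\alpha^\vee\rangle .
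\end{equation}
In these coordinates $\Gm$ acts linearly, with weight $-m$ on the coefficients of $t^m$.
The function $f=\sum c_{-\alpha}(0)$, summed over the simple roots $\alpha$, is invariant.
Set $\cL=f^*\cL_\psi$, and let $\cW_\lambda$ be the extension by zero of
$\cL[2\hgt(\lambda+\rho)]$ to $\Gr$. We write $\cW=\cW_0$. Since
$Z_{\lambda,\mu}=\Omega_\lambda\cap S_{\mu+\rho}$, we have
\begin{equation}\label{MZ}
M^j_{\mu+\rho}(\cW_\lambda)=H_c^{2d-j}(Z_{\lambda,\mu},\cL),\qquad d=\hgt(\mu+\rho-\kappa).
\end{equation}
The next result is \cite[Th.\,3.9]{BGMRR}, translated by $w_0$.

\begin{thm}
For every $\lambda\in X^+$ one has $\cW*\cS V_\OO(\lambda)\cong\cW_\lambda$.
\end{thm}

The isomorphism is $\Gm$-equivariant, because a local system has at most one equivariant
structure under a connected group.

\subsection{Extremal weights.}\label{extremal}
The orbit $\mathcal B=\check G\,t^\rho$ is the flag variety of $\check G$. For $w\in W$ let
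$\mathcal B_w=\check U^+t^{w\rho}$, a cell of dimension $N-\ell(w)$. Let
$\mathcal B_w^\circ$ be its intersection with the open cell
$\check U^-t^{-\rho}\subset\Omega_0$.

\begin{lem}
{\rm a)} $H_c^*(\mathcal B_w^\circ,\cL)$ is free of rank one, in degree $N-\ell(w)$, and
$\Fr$ acts trivially on it.

{\rm b)} $M_\nu(\cW)=0$ unless $\nu$ is a weight of $V_\QQ(\rho)$, and $M_{w\rho}(\cW)$ is
free of rank one, in degree $j=N-\ell(w)$.
\end{lem}

\begin{proof}
Assertion a) is clear for $w=w_0$, where the variety is a point. Let $s$ be a simple
reflection with $ws>w$. Then $\mathcal B_w\cup\mathcal B_{ws}$ is a union of fibres of a
$\PP^1$-fibration of $\mathcal B$. Such a fibre either misses the open cell, or meets it
in an affine line on which $f$ is a non-constant affine function. So
$\mathcal B_w^\circ\cup\mathcal B^\circ_{ws}$ has no cohomology, and the connecting map
$H_c^l(\mathcal B_{ws}^\circ,\cL)\to H_c^{l+1}(\mathcal B_w^\circ,\cL)$ is bijective. This
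proves a) by descending induction.

The first part of b) follows from (S1). The orbit $\Omega_0$ is the inverse image of the
open cell under the map $\Gr^\rho\to\mathcal B$, $g\,t^\rho\mapsto g(0)\,t^\rho$. By (S1),
$\Omega_0\cap S_{w\rho}$ is therefore a bundle of affine spaces over $\mathcal B_w^\circ$,
of total dimension $\hgt(\rho+w\rho)$. Apply a) and \eqref{MZ}.
\end{proof}

\subsection{Fixed points.}\label{fixed}
By \eqref{coord}, the fixed locus of $\bmu_p$ in $\Omega_\lambda$ is
$\check U^-(\FF[[t^p]])\,t^\kappa$. Let $\check G'$ be the subgroup of
$\check G(\FF((t^p)))$ generated by the root subgroups. Identify the standard apartment of
its Bruhat--Tits building with $X\otimes\mathbb R$, in such a way that $u_\alpha(ct^m)$,
for $p\mid m$, fixes the half-space $\langle x,\alpha^\vee\rangle\le m$. The affine Weyl
group is then $W_p=W\ltimes p\ZZ R$.

Every point $x$ of the building is conjugate under $\check U^+(\FF((t^p)))$ to a unique
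point $r(x)$ of the apartment. The stabilizer of the point $\kappa$ in $\check G'$ is
generated by integral points of the torus and by the affine root subgroups fixing $\kappa$.
So it fixes $t^\kappa$. Hence, for $g\in\check G'$,
\begin{equation}\label{retr}
g\,t^\kappa\in S_{r(g\kappa)}\qquad\text{and}\qquad r(g\kappa)\in W_p\,\kappa .
\end{equation}
In particular, $Y_{\lambda,\mu}$ is empty unless $\mu+\rho\in W_p(\lambda+\rho)$.

\subsection{Opposite semi-infinite orbits.}\label{lusztig}
For $\gamma\in\NN R^+$ set $D_\gamma=S_0^-\cap S_\gamma$. It is of finite type, being
open in the central fibre of a zastava space \cite{BFGM}. Let $\mathcal P(\gamma)$ be the
set of ${\bf m}\in\NN^{R^+}$ with $\sum m_\beta\beta=\gamma$, and let $b({\bf m})$ be the
number of non-zero $m_\beta$. The strata below are those of \cite{Ka}.

\begin{prop}
The variety $D_\gamma$ has a filtration by closed subsets whose successive differences
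$D_{\bf m}$ are indexed by $\mathcal P(\gamma)$. Each $D_{\bf m}$ is smooth, irreducible and
defined over $\FF_q$. Its cohomology, over $\OO$ or $k$, is a direct summand of that of
$\mathbb G_m^{b({\bf m})}$, compatibly with $\Fr$.
\end{prop}

\begin{proof}
A reduced expression of $w_0$ gives an ordering $\beta_1,\dots,\beta_N$ of $R^+$ and maximal
unipotent subgroups $\check U^-=\check U_0,\dots,\check U_N=\check U^+$, where $\check U_j$
is obtained from $\check U_{j-1}$ by replacing $-\beta_j^\vee$ by $\beta_j^\vee$. Set
$S^j_\nu=\check U_j(\FF((t)))\,t^\nu$ and $\mathbb V=t^{-1}\FF[t^{-1}]$. Each $x\in S_\nu^j$
has the form
\[
x=u\cdot u_{\beta_j}\bigl(t^{\langle\nu,\beta_j^\vee\rangle}c\bigr)\,t^\nu,\qquad
u\in(\check U_{j-1}\cap\check U_j)(\FF((t))),\quad c\in\mathbb V,
\]
and $c=c_j(x)$ is a morphism in $x$. A computation in $SL_2$ shows that
$x\in S^{j-1}_{\nu-m\beta_j}$ if and only if $c$ lies in the set $\mathbb V_m$ of elements
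with a pole of order exactly $m$. Here $\mathbb V_0=\{0\}$, and
$\mathbb V_m\cong\Gm\times\Aff^{m-1}$ for $m>0$.

For ${\bf m}\in\mathcal P(\gamma)$ write $m_j=m_{\beta_j}$, and set
\[
\nu_j=m_1\beta_1+\dots+m_j\beta_j,\qquad T_j=\bigcap_{i\ge j}S^i_{\nu_i},\qquad D_{\bf m}=T_0 .
\]
The $D_{\bf m}$ partition $D_\gamma$. The closure relations (S1) for each $\check U_j$ give
the filtration, by ordering the sequences $(\nu_j)$ lexicographically.

The root $\beta_j^\vee$ belongs to $\check U_i$ for all $i\ge j$. So the group $\mathbb V$
acts on $T_j$ through $c\mapsto u_{\beta_j}(t^{\langle\nu_j,\beta_j^\vee\rangle}c)$, and
$c_j:T_j\to\mathbb V$ is equivariant. If $T_j'$ is the fibre over $0$, we get
\[
T_j\cong\mathbb V\times T_j',\qquad T_{j-1}\cong\mathbb V_{m_j}\times T_j' .
\]
Thus $T_{j-1}$ is a retract of $\mathbb V_{m_j}\times T_j$. By induction $D_{\bf m}$ is a
retract of $\prod_j\mathbb V_{m_j}\times S_\gamma$. Now $D_{\bf m}$ is of finite type, and
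$S_\gamma$ is an increasing union of affine spaces. So $D_{\bf m}$ is a retract, over $\FF_q$,
of some $\mathbb G_m^{b({\bf m})}\times\Aff^n$. Formal smoothness and irreducibility pass to
retracts, and the proposition follows.
\end{proof}

\section{Kostant's complex and loop rotation}

\subsection{}\label{main}
In this section $p$ is arbitrary. We prove the following statement. It implies
Theorem \ref{A}, by Theorem \ref{whit}, \eqref{MZ} and \eqref{pd}.

\begin{thm}
For every finitely generated $G_\OO$-module $V$ and every $\nu\in X$, there is an
isomorphism of complexes
\[
(C^\bullet\otimes V)_{\nu+\rho}\cong\bigl(M_\nu^\bullet(\cW*\cS V),\eps\bigr).
\]
\end{thm}

Until the last paragraph of \ref{end}, all $G_\OO$-modules are $\OO$-free.

\subsection{Moving points.}\label{family}
Let $\widetilde\Gr_n\to\Aff^n$ be the iterated Beilinson--Drinfeld Grassmannian with one point
fixed at the origin. Over $(x_1,\dots,x_n)$ it classifies $\check G$-bundles $E_0,\dots,E_n$ on
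$\Aff^1$, a trivialization of $E_0$ outside $0$, and isomorphisms $E_{i-1}\cong E_i$ outside
$x_i$. We only need $n\le2$. Let $\cF$ be an equivariant complex on $\Gr$ and $V_1,\dots,V_n$
be $G_\OO$-modules. The twisted product of $\cF,\cS V_1,\dots,\cS V_n$ is a $\Gm$-equivariant
complex on $\widetilde\Gr_n$.

Let $\check B^+\supset\check U^+$ be the standard Borel subgroup. The standard
$\check B^+$-reduction of the trivial bundle extends to each $E_i$. Let
$\widetilde S_{\nu_0,\dots,\nu_n}$ be the locus where the induced torus bundles are obtained from
the trivial one by the successive modifications $\nu_0$ at $0$, $\nu_1$ at $x_1$, and so on. Let
$\widetilde S_\nu$ be the union of these loci for $\sum\nu_i=\nu$. All of them are locally closed,
as in \cite[\S\,6]{MV}. Let $\cK_\nu(\cF;V_1,\dots,V_n)$ be the direct image with compact
supports of the twisted product under $\widetilde S_\nu\to\Aff^n$, and let
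$\cK=\bigoplus_\nu\cK_\nu$. This is an equivariant complex on $\Aff^n$. Base change and the
K\"unneth formula give the following properties.

\begin{enumerate}
\item[(K1)] The stalk of $\cK_\nu$ at the origin is
$R\Gamma_c(S_\nu,\cF*\cS V_1*\dots*\cS V_n)$, equivariantly.
\item[(K2)] The restriction of $\cK(\cF;V,V')$ to the diagonal is $\cK(\cF;V\otimes V')$.
\item[(K3)] Let $\delta$ be the unit for convolution and $I\subset\{1,\dots,n\}$. Over the open
set where the $x_i$, $i\in I$, differ from $0$ and from the $x_j$, $j\notin I$, there is an
equivariant factorization isomorphism
\[
\cK(\cF;V_1,\dots,V_n)\cong\cK(\cF;(V_j)_{j\notin I})\boxtimes\cK(\delta;(V_i)_{i\in I}).
\]
These isomorphisms are transitive when points are separated in several stages.
\end{enumerate}

\begin{lem}
The direct image from $\widetilde S_{\nu_0,\dots,\nu_n}$ is canonically the constant complex
\[
R\Gamma_c(S_{\nu_0},\cF)\otimes\bigotimes_{i=1}^n(V_i)_{\nu_i}[-2\hgt\nu_i],
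\]
compatibly with factorization. The complex $\cK(\cF;V_1,\dots,V_n)$ is constant on $\Aff^n$.
\end{lem}

\begin{proof}
Forgetting $E_n$ makes $\widetilde S_{\nu_0,\dots,\nu_n}$ a bundle with fibre $S_{\nu_n}$, whose
structure group is the connected group $\check B^+(\FF[[t-x_n]])$. By (S2), the cohomology of the
fibre is $(V_n)_{\nu_n}$, in a single degree. The structure group acts trivially on it. So
integration along the fibre is the tensor product with this constant module. When $x_n$ is
distinct from the other points, the bundle is trivialized by factorization, and the two
identifications agree. The first assertion follows by induction on $n$. By the closure relations,
$\cK$ is a successive extension of these constant complexes. It is therefore constant
(see \ref{circle}).
\end{proof}

Thus, for any $B\to\Aff^n$ with $H^*(B,\OO)$ free, restriction from $\Aff^n$ and (K1) give
\begin{equation}\label{triv}
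H^*(B,\cK(\cF;V_1,\dots,V_n))=H^*(B)\otimes M(\cF*\cS V_1*\dots*\cS V_n).
\end{equation}
For $\cF=\delta$, each $\cK_\nu$ is a constant sheaf in a single degree. Comparing the stalk of
$\cK(\delta;V,V')$ at the origin with a stalk off the diagonal gives the identification in (S3).

\subsection{The monodromy operator.}\label{monodromy}
From now on we write $M=M(\cW)$. Apply (K3) to $\cK(\cW;V)$ over $\Gm\subset\Aff^1$. By
\eqref{triv}, we obtain an $H^*(\Gm)$-linear isomorphism
\[
g_V:\ H^*(\Gm)\otimes M(\cW*\cS V)\longrightarrow H^*(\Gm)\otimes M\otimes V .
\]
It can be written uniquely as
\[
g_V=(1+\eta A_V)\circ c_V .
\]
Here $c_V:M(\cW*\cS V)\to M\otimes V$ is an isomorphism which preserves the weight and the degree
$j$. The endomorphism $A_V$ of $M\otimes V$ preserves the weight and raises $j$ by one. Both are
natural in $V$.

\begin{lem}
{\rm a)} Under $c_V$, the circle operator of $M(\cW*\cS V)$ becomes $\eps\otimes1+A_V$.

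{\rm b)} $A_V$ maps $M\otimes V_\nu$ into the sum of the $M\otimes V_{\nu'}$ with
$\hgt\nu'<\hgt\nu$.
\end{lem}

\begin{proof}
The restrictions from $\Aff^1$ to $\{0\}$ and to $\Gm$ are equivariant, and so is (K3). Hence $g_V$
commutes with the circle operators. Let $x\in M(\cW*\cS V)$ and $y=c_Vx$. Since $\eps\eta=1$,
\[
\eps(g_Vx)=(\eps\otimes1)y+A_Vy-\eta\,(\eps\otimes1)A_Vy .
\]
The term of $g_V(\eps x)$ without $\eta$ is $c_V(\eps x)$. This proves a).

The union of the $\widetilde S_{\nu_0,\nu_1}$ with $\hgt\nu_0\ge m$ is open in $\widetilde S_\nu$.
These open sets filter $\cK(\cW;V)$ by constant complexes. Over $\Gm$, factorization identifies
the $m$-th step with the direct summand where $\hgt\nu_0\ge m$. So we get a filtration of
$M(\cW*\cS V)$ which $g_V$ matches with the filtration of $M\otimes V$ by the height of the weight
in $M$. On the graded pieces the factorization isomorphism extends to $\Aff^1$, by Lemma
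\ref{family}, so it has no term in $\eta$. Thus $A_V$ strictly raises the height of the weight in
$M$. As it preserves the total weight, b) follows.
\end{proof}

\subsection{The Leibniz rule.}\label{leibniz}

\begin{lem}
On $M\otimes V\otimes V'$ one has $A_{V\otimes V'}=A_V+A_{V'}$, where $A_V$ acts on the first two
factors, and $A_{V'}$ on the first and third.
\end{lem}

\begin{proof}
Consider $\cK(\cW;V,V')$ over $\Gm\times\Gm$, and separate $\{x_1,x_2\}$ from $0$. Using
\eqref{triv} and (S3), we can write the resulting isomorphism on cohomology as
\[
g=(1+\eta_1A_1+\eta_2A_2+\eta_1\eta_2A_{12})\circ c ,
\]
where $A_1,A_2,A_{12}$ are endomorphisms of $M\otimes V\otimes V'$. By (K2), $g$ restricts to
$g_{V\otimes V'}$ on the diagonal. Hence $A_{V\otimes V'}=A_1+A_2$.

Now restrict to the curve $x_2=1$, $x_1\notin\{0,1\}$. Its cohomology has basis $1,\eta,\eta'$,
where $\eta'$ is the Kummer class of $x_1-1$, and $\eta\eta'=0$. On this curve $g$ is the composite
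of two factorizations. The first separates $x_2$ from $\{0,x_1\}$. It is defined for all $x_1\ne1$,
so it has the form $(1+\eta'A')\circ c'$. The second separates $x_1$ from $0$, and is
$g_V\otimes1$. Therefore
\[
(1+\eta A_1)\circ c=(1+\eta A_V)\circ(c_V\otimes1)\circ(1+\eta'A')\circ c' .
\]
The coefficients of $1$ and $\eta$ give $A_1=A_V$. The curve $x_1=1$ gives $A_2=A_{V'}$ in the
same way. Exchanging $V$ and $V'$ introduces no sign in this formula, because $A_{V'}$ moves the
weights of $V'$ by elements of $\ZZ R$, and so preserves the parity of their cohomological degrees.
\end{proof}

\subsection{The action of the cochain algebra.}\label{dg}
Let $\overline M$ be the quotient of $M$ by its torsion submodule. The operators $A_V$ descend to
$\overline M\otimes V$. In a basis of $\overline M$, each matrix entry of $A_V$ is an endomorphism of
$V$ which is natural in $V$. It is therefore given by a linear form on $\OO[G]$. By Lemma
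\ref{leibniz} this form is a derivation at the identity, that is, an element of
$\operatorname{Lie}(G_\OO)$. By Lemma \ref{monodromy}.b) it lies in $\fu\otimes\OO$. Hence there are
endomorphisms $a_\beta$ of $\overline M$, of weight $-\beta$ and degree one, such that
\[
A_V=\sum_{\beta\in R^-}a_\beta\otimes e_\beta\qquad\text{for all }V .
\]

By Lemma \ref{monodromy}.a), $\eps\otimes1+A_V$ has square zero. The enveloping algebra acts
faithfully on the sum of all the $V$. So in $\operatorname{End}(\overline M)\otimes U(\fu)$ we have
\[
\sum_\delta(\eps a_\delta+a_\delta\eps)\otimes e_\delta
+\sum_{\beta,\gamma}a_\beta a_\gamma\otimes e_\beta e_\gamma=0 .
\]
By the Poincar\'e--Birkhoff--Witt theorem, this means that
\[
a_\beta^2=0,\qquad a_\beta a_\gamma+a_\gamma a_\beta=0,\qquad
\eps a_\delta+a_\delta\eps=-\sum_{\beta\prec\gamma}c^\delta_{\beta\gamma}\,a_\beta a_\gamma .
\]
In other words, $\xi_\beta\mapsto a_\beta$ makes $(\overline M,\eps)$ a differential graded module
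over $(C^\bullet,d_0)$.

Let $x_w$ be a generator of $M_{w\rho}$ (Lemma \ref{extremal}). It is killed by $\eps$, since
$M_{w\rho}$ lies in a single degree. The element $x_{w_0}$ has weight $-\rho$ and degree zero. Define
\[
\theta:C^\bullet\to\overline M,\qquad\xi\mapsto\xi\cdot x_{w_0}.
\]
Then $\theta\otimes1$ is a morphism from the cochain complex $C^\bullet\otimes V$ to
$(\overline M\otimes V,\ \eps\otimes1+A_V)$. It remains to prove that $M=\overline M$ and that
$\theta$ is bijective.

\subsection{The Steinberg weight.}\label{top}

\begin{prop}
The map $\theta$ is injective modulo $p$.
\end{prop}

\begin{proof}
Let $w\in W$ and let $\alpha$ be a simple root, with reflection $s$, such that $\beta=w\alpha$ is
positive. Since $ws\rho=w\rho-\beta$, we have $a_{-\beta}\,x_{ws}=c\,x_w$ for some $c\in\OO$. We claim
that $c$ is a unit.

Take $\lambda=(p-1)\rho$, $V=V_\OO(\lambda)$ and $\nu=p\,w\rho-\beta$. Suppose that $\nu=\nu_0+\nu_1$,
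where $\nu_0$ is a weight of $M$ and $\nu_1$ a weight of $V$. Then $w^{-1}\nu_0\le\rho$ and
$w^{-1}\nu_1\le\lambda$, while their sum is $\rho+\lambda-\alpha$. So $(\nu_0,\nu_1)$ is either
$(ws\rho,w\lambda)$ or $(w\rho,w\lambda-\beta)$. Let $v$ generate $V_{w\lambda}$. As $V$ is a Weyl module
and $\langle\lambda,\alpha^\vee\rangle>0$, the vector $e_{-\beta}v$ is a basis of $V_{w\lambda-\beta}$.
Hence $M_\nu(\cW_\lambda)$ is free of rank two, and its circle operator is
\[
x_{ws}\otimes v\ \longmapsto\ c\,x_w\otimes e_{-\beta}v .
\]

On the other hand $W_p(p\rho)=p\rho+p\ZZ R$, and this set does not contain $\nu$. By \ref{fixed},
$\bmu_p$ has no fixed point in $Z=\Omega_\lambda\cap S_\nu$. By Lemma \ref{loc},
$H^m_{\Gm,c}(Z,\cL)=0$ for $m\gg0$. The spectral sequence \eqref{ss} of $Z$ has just two adjacent rows,
so $E_3=E_\infty$. It follows that $c$ is a unit.

Apply the claim to the initial segments of a reduced expression of $w_0$. Each positive root occurs once
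as $\beta$. So $\theta$ sends the product of all the $\xi_{-\beta}$ to a generator of $M_\rho$. The kernel
of $\theta\otimes k$ is an ideal of the exterior algebra $C^\bullet\otimes k$, and every non-zero ideal
contains this product. Hence the kernel is zero.
\end{proof}

\subsection{Proof of Theorem \ref{main}.}\label{end}
Fix $\gamma\in\NN R^+$. For $\lambda\in X^+$, the translate by $t^{-\kappa}$ of the locus $f=0$ in
$\Omega_\lambda$ contains the set
\[
\prod_{\alpha\in R^-}u_\alpha\bigl(t^{1-\langle\kappa,\alpha^\vee\rangle}\FF[[t]]\bigr)\,t^0 .
\]
These sets exhaust $S_0^-$ as $\lambda$ moves away from the walls, and $D_\gamma$ is of finite type. So
for $\lambda$ far from the walls,
\begin{equation}\label{large}
\Omega_\lambda\cap S_{\kappa+\gamma}=t^\kappa D_\gamma,\qquad\text{and $f=0$ on this variety.}
\end{equation}
We may also assume that $V_\OO(\lambda)_{w_0\lambda+\gamma''}$ has rank $|\mathcal P(\gamma'')|$ for all
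$\gamma''\le\gamma$. Then $c_V$ gives
\begin{equation}\label{HD}
H_c^{2\hgt\gamma-j}(D_\gamma,\OO)\cong\bigoplus_{\gamma'+\gamma''=\gamma}
M^j_{\gamma'-\rho}\otimes\OO^{|\mathcal P(\gamma'')|}\qquad(\gamma',\gamma''\in\NN R^+).
\end{equation}

Let $n(\gamma')$ be the rank of $M_{\gamma'-\rho}$ plus twice the minimal number of generators of its
torsion. Let $c(\gamma')$ be the rank of the weight space $C^\bullet_{\gamma'}$. We use \eqref{HD} and the
universal coefficient theorem, then Proposition \ref{lusztig} and Poincar\'e duality on the strata:
\[
\sum_{\gamma'+\gamma''=\gamma}n(\gamma')\,|\mathcal P(\gamma'')|=\dim H_c^*(D_\gamma,k)
\le\sum_{{\bf m}\in\mathcal P(\gamma)}2^{b({\bf m})}
=\sum_{\gamma'+\gamma''=\gamma}c(\gamma')\,|\mathcal P(\gamma'')| .
\]
The last equality holds because both sides are the coefficient of $e^\gamma$ in
$\prod_{\beta\in R^+}(1+e^\beta)/(1-e^\beta)$. By Proposition \ref{top},
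\[
n(\gamma')\ge\operatorname{rank}M_{\gamma'-\rho}\ge c(\gamma')\qquad\text{for every }\gamma' .
\]
So equality holds throughout. As $\gamma$ is arbitrary, $M$ is torsion-free and has the same rank as
$C^\bullet$. Being injective modulo $p$, the map $\theta$ is bijective. Thus
$c_V^{-1}\circ(\theta\otimes1)$ is the required isomorphism. It is natural in the $\OO$-free module $V$.

An arbitrary finitely generated $G_\OO$-module has a resolution $0\to V_1\to V_0\to V\to0$ by $\OO$-free
ones. By what precedes, $M(\cW*\cS V_1)\to M(\cW*\cS V_0)$ is injective. The long exact sequence shows that
its cokernel is $M(\cW*\cS V)$. This completes the proof.\qed

\section{Kostant's theorem over ${\bf Z}_{(p)}$ for arbitrary weights}

\subsection{Eigenvalues of Frobenius.}\label{frob}
We say that a module with an action of $\Fr$ is \emph{of type} $a$ if $\Fr-q^a$ is nilpotent on it.

\begin{prop}
With the notation of \eqref{MZ}, $H_c^{2d-j}(Z_{\lambda,\mu},\cL)$ is of type $d-j$.
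\end{prop}

\begin{proof}
By \eqref{large} and (S1), $\dim D_\gamma\le\hgt\gamma$. By \eqref{HD}, $H_c^{2\hgt\gamma}(D_\gamma,\OO)$
has rank $|\mathcal P(\gamma)|$. So each of the $|\mathcal P(\gamma)|$ irreducible strata $D_{\bf m}$ has
dimension $\hgt\gamma$. Proposition \ref{lusztig} and Poincar\'e duality now show that
$H_c^{2\hgt\gamma-j}(D_\gamma,\OO)$ is of type $\hgt\gamma-j$.

Next, $S_\nu\cap\Gr^\lambda$ has pure dimension $\hgt(\nu-w_0\lambda)$. It is covered by the varieties
$t^{\nu'}D_{\nu-\nu'}$ with $\nu'\ge w_0\lambda$, and these have smaller dimension if $\nu'\ne w_0\lambda$.
So each of its components has the same generic point as some $t^{w_0\lambda}D_{\bf m}$, and is defined over
$\FF_q$. Give $\cS V_\OO(\lambda)$ the $\FF_q$-structure coming from (S4). Then $V_\OO(\lambda)_\nu$ is of
type $\hgt(\nu-w_0\lambda)$.

The isomorphism of Theorem \ref{whit} respects the $\FF_q$-structures. Indeed, these could only differ by a
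scalar. The fibre of the convolution map over $t^\kappa$ is a single rational point, and $\Fr$ acts trivially
on both stalks at $t^\kappa$.

The filtration in the proof of Lemma \ref{monodromy}.b) is defined over $\FF_q$. So $M^j_\nu(\cW_\lambda)$
has a $\Fr$-stable filtration whose associated graded is the sum of the
$M^j_{\nu_0}\otimes V_\OO(\lambda)_{\nu_1}$ with $\nu_0+\nu_1=\nu$. Apply this first to a weight as in
\eqref{large}, with $\nu_1$ the lowest weight. We find that $M^j_{\nu_0}$ is of type $\hgt(\nu_0+\rho)-j$.
For arbitrary $\lambda$, each graded piece is then of type
\[
\hgt(\nu_0+\rho)-j+\hgt(\nu_1-w_0\lambda)=\hgt(\nu-\kappa)-j .\qedhere
\]
\end{proof}

\subsection{An inequality for all primes.}\label{ineq}
Fix $\lambda$ and $\mu$, and write $Z=Z_{\lambda,\mu}$, $Y=Y_{\lambda,\mu}$. Let $A$ be $\OO$ or $k$. By
Theorem \ref{A}, $H_c^*(Z,\cL)$ is free, so that theorem also holds over $k$. Therefore the spectral sequence
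\eqref{ss} of $(Z,\cL\otimes A)$ satisfies
\begin{equation}\label{E3}
E_3^{2a,\,2d-j}=H_{N-j}(\fu,V_A(\lambda))_\mu\qquad(a\ge1).
\end{equation}
This term vanishes unless $0\le j\le N$. By Proposition \ref{frob}, it is of type $a+d-j$. By Lemma
\ref{loc}.a), the abutment in large degrees $m$ is $H^m_{\Gm,c}(Y,\cL\otimes A)$. Take $A=k$, add up the
dimensions in two consecutive large degrees, and apply Lemma \ref{loc}.b). We obtain the

\begin{cor}
For every prime $p$, one has
$\dim H_*(\fu,V_{\FF_p}(\lambda))_\mu\ge\dim H_c^*(Y,\cL\otimes k)$.
\end{cor}

\subsection{Proof of Theorem \ref{B}.}\label{pfB}
Suppose that $2p>N+2$. The odd differentials of \eqref{ss} vanish. For $s\ge2$, the differential $d_{2s}$
goes from the term with indices $(a,j)$ to the term with indices $(a+s,\,j+2s-1)$. If both are non-zero, then
$2s-1\le N$. Their types differ by $s-1$, and $0<s-1<p-1$. Since $q$ is a primitive root modulo $p$, the
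element $q^{s-1}-1$ is a unit. As $d_{2s}$ commutes with $\Fr$, it is zero. So $E_3=E_\infty$.

Hence, for $m$ large, $H^m_{\Gm,c}(Y,\cL\otimes A)$ has a $\Fr$-stable filtration whose graded pieces are the
$H_{N-j}(\fu,V_A(\lambda))_\mu$, for $0\le j\le N$ and $j\equiv m\bmod2$. The piece of index $j$ is of type
$(m-j)/2$. These types differ by at most $N/2<p-1$, so the corresponding powers of $q$ are distinct modulo
$p$. The functor $H\mapsto H[c]$ is exact. Taking $m=N-i+2b$, we get
\[
H_i(\fu,V_A(\lambda))_\mu\cong H^{N-i+2b}_{\Gm,c}(Y,\cL\otimes A)[q^b].
\]
For $A=\OO$ this is the first assertion. For $A=k$, Lemma \ref{loc}.b) shows that the right-hand side has a
filtration with graded pieces $\hbar^a\,H_c^{N-i+2(b-a)}(Y,\cL\otimes k)[q^{b-a}]$, for $a\ge0$. As $b$ is
large, this gives the second assertion.\qed

\section{Torsion and folded galleries}

\subsection{}\label{gal}
We use the alcoves of \ref{fixed}, bounded by the hyperplanes $\langle x,\alpha^\vee\rangle=m$ with
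$\alpha\in R^+$ and $p\mid m$. The \emph{positive side} of such a hyperplane is
$\langle x,\alpha^\vee\rangle>m$. Let $A^+$ be the dominant alcove adjacent to $0$. For $\lambda\in X^+$, let
$A_\lambda$ be the alcove containing $(1-\epsilon)(\lambda+\rho)$ for small $\epsilon>0$. Write
$A_\lambda=xA^+$ with $x\in W_p$, and fix a reduced expression $x=s_1\cdots s_n$ in the reflections in the
walls of $A^+$. The weight $\pi=x^{-1}(\lambda+\rho)$ lies in the closure of $A^+$.

A \emph{gallery of $\lambda$} is a sequence $\Gamma=(y_0,\dots,y_n)$ in $W_p$, with $y_0\in W$, in which each
step is of one of the following kinds:
\begin{enumerate}
\item[--] a \emph{crossing}: $y_j=y_{j-1}s_j$;
\item[--] a \emph{fold}: $y_j=y_{j-1}$, allowed only if $y_{j-1}A^+$ is on the positive side of the wall
which separates it from $y_{j-1}s_jA^+$.
\end{enumerate}
The \emph{weight} of $\Gamma$ is $y_n\pi-\rho$. Let $a(\Gamma)$ be the number of crossings from the negative
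to the positive side, and $b(\Gamma)$ the number of folds. Set
\[
P_{\lambda,\mu}(z):=\sum_{\Gamma\text{ of weight }\mu}(-1)^{\ell(y_0)}z^{a(\Gamma)}(z-1)^{b(\Gamma)} .
\]
The next lemma follows the method of \cite{GL} and \cite{PRS}.

\begin{lem}
If no gallery has weight $\mu$, then $Y_{\lambda,\mu}$ is empty. For every $e\ge1$,
\[
\sum_{y\in Y_{\lambda,\mu}(\FF_{q^e})}\psi\bigl(\operatorname{Tr}f(y)\bigr)=(-1)^NP_{\lambda,\mu}(q^e).
\]
\end{lem}

\begin{proof}
We work in the building over $\FF_{q^e}((t^p))$. The hyperplanes which separate $A^+$ from $w_0A_\lambda$ are
given by $\langle\cdot,\alpha^\vee\rangle=m$, where $\alpha\in R^-$, $p\mid m$ and
$0\le m<\langle\kappa,\alpha^\vee\rangle$. They correspond to the $\bmu_p$-invariant coordinates in
\eqref{coord}. So $g\,t^\kappa\mapsto g\,w_0A_\lambda$, for $g\in\check U^-(\FF_{q^e}[[t^p]])$, identifies the
points of $\Omega_\lambda^{\bmu_p}$ with the chambers in relative position $w_0x$ to $A^+$.

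Since $xA^+$ is dominant, $w_0x$ has length $N+n$. Hence these chambers correspond to the minimal galleries
$(c_0,\dots,c_n)$ of type $(s_1,\dots,s_n)$ with $c_0=u\,w_0A^+$ and $u\in\check U^-(\FF_{q^e})$. The function
$f$ depends only on $u=g(0)$. Write $r(c_j)=y_jA^+$. Then $y_0=w$ exactly when
$u\,t^{-\rho}\in\mathcal B_w^\circ$. By \eqref{retr}, our point lies in $S_{y_n\pi}$.

Among the $q^e+1$ chambers containing a given panel, $r$ sends one to the negative side of the image of the
panel, and the other $q^e$ to the positive side. So, given $c_{j-1}$, there are $q^e$ choices of $c_j$ for a
crossing to the positive side, one choice for a crossing to the negative side, and $q^e-1$ choices for a fold.
No other case occurs. Finally, by Lemma \ref{extremal}.a) and the trace formula, the sum of
$\psi\circ\operatorname{Tr}\circ f$ over $\mathcal B_w^\circ(\FF_{q^e})$ is $(-1)^{N-\ell(w)}$. Both assertions
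follow.
\end{proof}

The proof also shows that $(Y_{\lambda,\mu},f)$ depends only on $x$ and on the set of $y\in W_p$ such that
$y\pi=\mu+\rho$.

\subsection{Proof of Theorem \ref{C}.}
By Lemma \ref{gal} and the trace formula, the coefficient of $z^a$ in $P_{\lambda,\mu}$ is, up to sign, the
alternating sum of the multiplicities of the eigenvalue $q^a$ in the spaces
$H_c^l(Y_{\lambda,\mu},\cL)\otimes\QQ$. So the rank of $H_c^*(Y_{\lambda,\mu},\cL)$ is at least the sum of the
absolute values of the coefficients. Now a) follows from Corollary \ref{ineq}. Assertion b) follows from Lemma
\ref{gal} and Theorem \ref{B}.

Suppose that $\lambda$ is $p$-regular. Then $\pi$ has trivial stabilizer, so $\mu$ determines $y_n$. A gallery
has $n-b(\Gamma)$ crossings, hence $\ell(y_0)+b(\Gamma)\equiv n+\ell(y_n)\bmod2$. Therefore
\[
P_{\lambda,\mu}(z)=\pm\sum_{\Gamma\text{ of weight }\mu}z^{a(\Gamma)}(1-z)^{b(\Gamma)} .
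\]
This does not vanish at $z=1/2$ if the sum is non-empty. In that case
$H_*(\fu,V_{\FF_p}(\lambda))_\mu\ne0$, by a). If $\mu\notin W\cdot\lambda$, the group
$H_*(\fu,V_\ZZ(\lambda))_\mu$ is finite by Kostant's theorem, so it has $p$-torsion. This half of c) holds for
every $p$. The converse is b).\qed

\subsection{The second alcove.}\label{second}
If $\lambda$ is $p$-small, then $n=0$. The only non-empty fixed loci are
$Y_{\lambda,w\cdot\lambda}\cong\mathcal B_w^\circ$, with trivial action. For $2p>N+2$, Theorem \ref{B} then
gives back the formula of \cite{PT} for $\fu$. Here is the next case.

Suppose that $R$ is irreducible. Let $\alpha_0^\vee$ be the highest coroot, and $s_0$ the reflection in the
hyperplane $\langle\cdot,\alpha_0^\vee\rangle=p$.

\begin{cor}
Suppose that $2p>N+2$, and let $\lambda\in X^+$ be such that $\lambda+\rho=s_0(\lambda'+\rho)$ with
$\lambda'+\rho\in A^+$. Then, with weights indicated in brackets,
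\[
H_i(\fu,V_\Zp(\lambda))\ \cong\ \bigoplus_{\ell(w)=i}\Zp\langle w\cdot\lambda\rangle\ \oplus
\bigoplus_{\substack{\ell(w)=i+1\\ w\alpha_0\in R^-}}\FF_p\langle w\cdot\lambda'\rangle .
\]
\end{cor}

\begin{proof}
Here $x=s_0$ and $\Omega_\lambda^{\bmu_p}=\check U^-\times\Aff^1$, with $\Gm$ acting by the weight $-p$ on
$\Aff^1$. The galleries are the $(w,ws_0)$, of weight $w\cdot\lambda$, and the $(w,w)$ with $w\alpha_0\in R^-$,
of weight $w\cdot\lambda'$.

If $w\alpha_0\in R^+$, then $Y_{\lambda,w\cdot\lambda}=\mathcal B_w^\circ\times\Aff^1$. Otherwise, over each
point of $\mathcal B_w^\circ$, exactly one point of $\Aff^1$ gives a crossing, and by equivariance it is $0$.
Then $Y_{\lambda,w\cdot\lambda}=\mathcal B_w^\circ\times\{0\}$ and
$Y_{\lambda,w\cdot\lambda'}=\mathcal B_w^\circ\times(\Aff^1\setminus0)$.

In large degrees, both $\Aff^1$ and $\{0\}$ have equivariant cohomology $\OO$, of type $a$, in degree $2a$. The
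restriction from the first to the second is multiplication by $\pm p$. So $\Aff^1\setminus0$ has $\OO/p$, of
type $a$, in degree $2a+1$. Conclude by Lemma \ref{extremal}.a) and Theorem \ref{B}.
\end{proof}

\noindent{\it Remark}. Theorem \ref{C}.a) applies also to small primes and singular weights. Take $G=SL_4$,
$p=2$ and $\lambda=0$. Again $x=s_0$. Outside $W\cdot0$, the polynomial $P_{0,\mu}$ is non-zero for exactly two
weights, and there it equals $\pm(z-1)$. This accounts for the two summands $\ZZ/2$ in the homology of the
strictly triangular $4\times4$ matrices (see \cite{LV}).

\section{Homology of the group $U^-({\bf Z})$}

\subsection{}
Let $I^{(n)}$ be the isolated powers of the augmentation ideal of the group ring of $U^-(\ZZ)$. In
\cite[\S\,3]{PT} it is shown that the associated graded ring is $U(\fu)$, graded by height, and that a filtered
resolution over the completed group ring gives a finitely convergent spectral sequence
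\begin{equation}\label{PTss}
E_1=H_*(\fu,V_\ZZ(\lambda))\ \Longrightarrow\ H_*(U^-(\ZZ),V_\ZZ(\lambda)).
\end{equation}
The weight space $\mu$ of $E_1$ has filtration degree $\hgt(\lambda-\mu)$, and the differentials strictly raise
this degree.

\begin{lem}
Suppose that distinct weights of $H_*(\fu,V_\Zp(\lambda))$ are never congruent modulo $(p-1)\ZZ R$. Then
\eqref{PTss} degenerates at $E_1$ after localization at $p$.
\end{lem}

\begin{proof}
We may extend scalars to $\ZZ_p$. The result is the spectral sequence of the complete filtered ring
$\widehat S=\varprojlim\ZZ_p\otimes(\ZZ[U^-(\ZZ)]/I^{(n)})$. Let $J$ be the augmentation ideal of
$U(\fu)\otimes\QQ_p$. By the exponential map, the $n$-th term of this limit is the $\ZZ_p$-span of $U^-(\ZZ)$ in
$(U(\fu)\otimes\QQ_p)/J^n$. By density it is also the span of $U^-(\ZZ_p)$.

So the group $\operatorname{Hom}(\ZZ R,\ZZ_p^\times)$ of points of the adjoint torus acts on the filtered ring
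$\widehat S$, and induces the adjoint action on the associated graded. It acts compatibly on
$V_{\ZZ_p}(\lambda)$, by the character $\mu-\lambda$ on the weight space $\mu$. Hence it acts on the spectral
sequence. The differentials commute with its $(p-1)$-torsion subgroup, whose order is prime to $p$. They can
therefore connect only distinct weights which are congruent modulo $(p-1)\ZZ R$.
\end{proof}

\subsection{Proof of Theorem \ref{D}.}
The first assertion follows from the lemma and Theorem \ref{C}.b). For the second, fix $x$ as an element of the
abstract affine Weyl group, and let $\pi$ run over the weights in $A^+$. The weights of galleries have the form
$w\pi+p\nu-\rho$, where $(w,\nu)$ lies in a finite subset of $W\times\ZZ R$ independent of $p$. A congruence
between two of them reads
\[
(w-w')\pi+\nu-\nu'\in(p-1)\ZZ R .
\]
If $w=w'$ and $\nu\ne\nu'$, this is impossible for large $p$. If $w\ne w'$, some coordinate of the left-hand side
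in the basis of simple roots is a non-constant affine function of $\pi$, of size $O(p)$ on $A^+$. It can take only
a bounded number of values divisible by $p-1$. So the exceptional $\pi$ lie on a bounded number of hyperplanes,
and form a proportion $O(1/p)$ of the weights in $A^+$.\qed

\begin{thebibliography}{BGMRR}

\bibitem[BF]{BF} R. Bezrukavnikov and M. Finkelberg, Equivariant Satake category and Kostant--Whittaker
reduction, Mosc. Math. J. 8 (2008).

\bibitem[BGMRR]{BGMRR} R. Bezrukavnikov, D. Gaitsgory, I. Mirkovi\'c, S. Riche and L. Rider, An
Iwahori--Whittaker model for the Satake category, J. \'Ec. polytech. Math. 6 (2019); arXiv:1806.06527.

\bibitem[BFGM]{BFGM} A. Braverman, M. Finkelberg, D. Gaitsgory and I. Mirkovi\'c, Intersection cohomology of
Drinfeld's compactifications, Selecta Math. 8 (2002).

\bibitem[FGV]{FGV} E. Frenkel, D. Gaitsgory and K. Vilonen, Whittaker patterns in the geometry of moduli spaces
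of bundles on curves, Ann. of Math. 153 (2001).

\bibitem[FP]{FP} E. Friedlander and B. Parshall, Cohomology of infinitesimal and discrete groups, Math. Ann. 273
(1986).

\bibitem[Ga]{Ga} D. Gaitsgory, Construction of central elements in the affine Hecke algebra via nearby cycles,
Invent. Math. 144 (2001).

\bibitem[GL]{GL} S. Gaussent and P. Littelmann, LS galleries, the path model, and MV cycles, Duke Math. J. 127
(2005).

\bibitem[GR]{GR} V. Ginzburg and S. Riche, Differential operators on $G/U$ and the affine Grassmannian, J. Inst.
Math. Jussieu 14 (2015).

\bibitem[Ka]{Ka} J. Kamnitzer, Mirkovi\'c--Vilonen cycles and polytopes, Ann. of Math. 171 (2010).

\bibitem[Ko]{Ko} B. Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem, Ann. of Math. 74
(1961).

\bibitem[LV]{LV} L. Lampret and A. Vavpeti\v c, Torsion table for the Lie algebra $\mathfrak{nil}_n$,
arXiv:1708.02783.

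\bibitem[MV]{MV} I. Mirkovi\'c and K. Vilonen, Geometric Langlands duality and representations of algebraic
groups over commutative rings, Ann. of Math. 166 (2007).

\bibitem[NP]{NP} B. C. Ng\^o and P. Polo, R\'esolutions de Demazure affines et formule de Casselman--Shalika
g\'eom\'etrique, J. Algebraic Geom. 10 (2001).

\bibitem[PRS]{PRS} J. Parkinson, A. Ram and C. Schwer, Combinatorics in affine flag varieties, J. Algebra 321
(2009).

\bibitem[PT]{PT} P. Polo and J. Tilouine, Bernstein--Gelfand--Gelfand complexes and cohomology of nilpotent
groups over $\ZZ_{(p)}$ for representations with $p$-small weights, Ast\'erisque 280 (2002);
arXiv:math/0012093.

\bibitem[Ra]{Ra} S. Raskin, Chiral principal series categories I: finite dimensional calculations, Adv. Math.
388 (2021).

\bibitem[RS]{RS} S. Riche and Q. Situ, Equivariant Koszul duality, modular category $\mathcal O$, and periodic
Kazhdan--Lusztig polynomials, arXiv:2511.18518.

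\bibitem[RW]{RW} S. Riche and G. Williamson, Smith--Treumann theory and the linkage principle, Publ. Math.
IH\'ES 136 (2022).

\bibitem[UGA]{UGA} University of Georgia VIGRE Algebra Group, On Kostant's theorem for Lie algebra cohomology,
Contemp. Math. 478 (2009).

\end{thebibliography}

\end{document}
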